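# Packing transitive triples in tournaments: Yuster's conjecture for large $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuster conjectured that every tournament on $n$ vertices contains $\lceil n(n-3)/6\rceil$ arc-disjoint transitive triples. The best previous lower bound was about $0.1444n^2$. We prove the conjecture for all sufficiently large $n$ and determine all extremal tournaments.

## 1. Introduction

For a tournament $T$ on $n$ vertices, let $\nu(T)$ be the maximum number of arc-disjoint transitive triples. Let $\lambda(T)=\binom n2-3\nu(T)$ be the number of arcs that an optimal packing leaves uncovered.

Given disjoint vertex sets $V_1,V_2,V_3$, with indices modulo 3, call arcs from $V_i$ to $V_{i+1}$ *forward* and arcs from $V_{i+1}$ to $V_i$ *backward*. A *balanced cyclic blow-up* is a tournament whose vertices can be split into three parts, with sizes differing by at most one, so that no arc is backward. The arcs inside the parts are arbitrary. Every transitive triple of such a tournament uses an arc inside a part, so
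$$\nu(T)\le \binom n2-\left\lfloor \frac{n^2}3\right\rfloor=\left\lceil \frac{n(n-3)}6\right\rceil .$$

Yuster [8] conjectured that every tournament satisfies $\nu(T)\ge\lceil n(n-3)/6\rceil$. He verified this for $n\le8$ and proved $\nu(T)\ge(51/392-o(1))n^2$. Kabiya and Yuster [6] improved the constant to $41/300$. The best previous constant that we know of is $1/6-0.0222\approx0.1444$, from a computer-assisted argument of Yuster [9, Theorem 2]. Thus even the asymptotic form of the conjecture was open.

**Theorem 1.** *There is $n_0$ such that every tournament $T$ on $n\ge n_0$ vertices satisfies $\nu(T)\ge\lceil n(n-3)/6\rceil$. Equality holds if and only if $T$ is a balanced cyclic blow-up.*

We do not estimate $n_0$, and we do not settle the remaining small cases. By completing an oriented graph to a tournament, we obtain the following consequence: for $n\ge n_0$ and every $m\ge 0$, an $n$-vertex oriented graph with $\lfloor n^2/3\rfloor+m$ arcs has $m$ arc-disjoint transitive triples.

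We also prove a fractional bound for every $n$, and a stability theorem.

**Theorem 2.** *Every tournament on $n$ vertices has a fractional packing of transitive triples of total weight at least $n(n-3)/6$.*

Call $T$ *$\eta$-extremal* if there are vertices $u_1,u_2,u_3$ such that the pairwise disjoint sets $N^+(u_{i-1})\cap N^-(u_{i+1})$, $i=1,2,3$, have at least $(1/3-\eta)n^2$ forward arcs. If some partition $V_1,V_2,V_3$ has $(1/3-o(1))n^2$ forward arcs, then choosing typical vertices $u_i\in V_i$ shows that $T$ is $o(1)$-extremal.

**Theorem 3.** *Fix $\eta>0$. If $T$ is not $\eta$-extremal, then $\lambda(T)=o(n)$ for odd $n$, and $\lambda(T)=n/2+o(n)$ for even $n$.*

**Method.** We follow the strategy of Blumenthal, Lidický, Pehova, Pfender, Pikhurko and Volec [4] for decomposing graphs into edges and triangles. They deduce stability from near-equality in a fractional bound, remove exceptional vertices using matchings in their neighbourhoods, correct divisibility, and finish with a decomposition theorem.

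Here the fractional bound and the decomposition theorem both have to be proved. For the first we use a maximum-degree argument in the dual linear program. For the second we adapt the cover-down method of iterative absorption [2, 3] to allow arcs that lie in very few transitive triples.

**Conventions.** We also regard arcs as undirected edges. For a function $\psi$ on triangles, put $\partial\psi(e)=\sum_{t\supset e}\psi(t)$. A *fractional packing* is a function $\psi\ge0$ with $\partial\psi\le1$. Its *deficit* at a vertex $v$ of the host graph is $\sum_{e\ni v}(1-\partial\psi(e))$. We write $z^+$ and $z^-$ for the positive and negative parts of a real number $z$, so that $z=z^+-z^-$. The abbreviations *whp* and *wvhp* mean with probability $1-o(1)$ and $1-N^{-\omega(1)}$ respectively, where $N$ is the number of vertices.

Apart from textbook tools, we use only the case $r=3$, $\delta=1/2$ of a theorem of Ehard, Glock and Joos.

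**Theorem 4** ([5, Theorem 1.2]). *Let $\Delta$ be sufficiently large. Let $\mathcal H$ be a 3-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$. Let $\mathcal W$ be a family of nonnegative weight functions on $E(\mathcal H)$, and suppose $e(\mathcal H),|\mathcal W|\le\exp(\Delta^{1/900^2})$. Then there is a matching $\mathcal M$ with*
$$\omega(\mathcal M)=(1\pm\Delta^{-1/900})\,\omega(E(\mathcal H))/\Delta$$
*for every $\omega\in\mathcal W$ that satisfies $\omega(E(\mathcal H))\ge\Delta^{3/2}\max_e\omega(e)$.*

## 2. The fractional bound

The following proof shows the main idea in its simplest form. The quadratic program is in the spirit of Motzkin and Straus [7]. A related symmetrization of the dual problem is used for clique packings in [1].

**Proof of Theorem 2.** Let $y\ge0$ be an edge weighting in which every transitive triple has weight at least 1. By duality it suffices to show that $\sum_e y_e\ge n(n-3)/6$.

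Put $y_{ii}=1$. Let $x$ minimize $\sum_{i,j}x_ix_jy_{ij}$ over probability vectors, and let $\kappa$ be the minimum. The uniform vector gives $n+2\sum_ey_e\ge\kappa n^2$, so it suffices to prove $\kappa\ge1/3$.

Suppose $\kappa<1/3$. Restrict attention to the support of $x$, and put $z_{ij}=y_{ij}-\kappa$. Optimality gives $\sum_jx_jz_{ij}=0$ for each $i$. Hence
$$d_i:=\sum_jx_jz_{ij}^-=\sum_jx_jz_{ij}^+>0 .$$
Choose $i$ with $d_i$ largest. Reversing all arcs if necessary, the set $A$ of out-neighbours $k$ of $i$ with $z_{ik}<0$ satisfies $\sum_{k\in A}x_kz_{ik}^-\ge d_i/2$.

Choose $j\in A$ with $z_{ij}^-$ largest. Then for all $k\in A$,
$$z_{jk}>z_{ij}^-+z_{ik}^-\ge2z_{ik}^- .$$
For $k\ne j$ this holds because $ijk$ is transitive. For $k=j$ it holds because $1-\kappa>2\kappa$. Multiplying by $x_k$ and summing gives $d_j>d_i$, a contradiction. ∎

## 3. Fractional stability

We need a simple observation about sparse graphs.

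**(S)** *Let $M$ be a $K_{s,s}$-free graph. Let $\mu,\mu'$ be probability measures on its vertices with all atoms at most $\theta$. Then the pairs $(j,k)$ with $j=k$ or $jk\in M$ have $\mu\times\mu'$-measure at most $\theta+(s^2\theta)^{1/s^2}$.*

To see this, let $p$ be the measure of the pairs in $M$, and sample $s$ vertices independently from each measure. By Jensen's inequality, applied twice, all $s^2$ pairs lie in $M$ with probability at least $p^{s^2}$. This event requires a repetition in one of the two samples, which has probability at most $s^2\theta$.

**Lemma 5.** *For all $\eta>0$ and $s$ there is $C$ with the following property. If $T$ is not $\eta$-extremal and $M$ is a $K_{s,s}$-free graph on $V(T)$, then $G=T-E(M)$ has a fractional packing of transitive triples with deficit at most $C$ at every vertex.*

**Proof.** Suppose that for each integer $L$ there is a counterexample with $C=8L$, on a vertex set $V$ of size $N$. All objects below depend on $L$, and asymptotics are as $L\to\infty$. In particular $N\to\infty$. "Almost all" means all but an $o(1)$ proportion. Put $\delta=1/\log L$.

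The system $\psi,r\ge0$, $\partial\psi+r=1$, $\sum_{e\ni v}r_e\le8L$ is infeasible. By Farkas' lemma there are reals $z_e$, for $e\in E(G)$, and $y_v\ge0$ such that every transitive triple of $G$ has nonnegative $z$-weight and
$$z_{uv}\ge-y_u-y_v,\qquad \sum_ez_e<-8LY,\qquad\text{where }Y=\sum_vy_v. \tag{1}$$

*Step 1: passing to a core.* For $K\subseteq V$, let $p(K)$ and $m(K)$ be the totals of $z^+$ and $z^-$ on $G[K]$. Let $p_K(v)$ and $m_K(v)$ be the corresponding totals over the edges of $G[K]$ at $v$, and let $D_K=\max_{v\in K}m_K(v)$. For $0<\kappa\le2$, call a nonempty set $K$ a *$\kappa$-core* if
$$p_K(v)<\kappa\, m_K(v)\quad\text{and}\quad y_v<D_K/(2L)\qquad\text{for all }v\in K.$$
A vertex violating either condition has $p_K(v)-\kappa m_K(v)\ge-4Ly_v$. Starting from any set $K_0$, delete such vertices one at a time. We reach a set $K$ that is empty or a $\kappa$-core, and
$$p(K_0)-p(K)-\kappa\big(m(K_0)-m(K)\big)\ge-4LY. \tag{2}$$

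Consider a $\kappa$-core $K$, and scale $z$ and $y$ so that $D_K=1$. Then $z_e^-<1/L$ on $G[K]$. Fix $i\in K$. Let $A$ be the set of out-neighbours $j$ of $i$ in $G[K]$ with $z_{ij}<0$, or the corresponding set of in-neighbours. Put $\mu_j=z_{ij}^-$ and $\rho=\sum_{j\in A}\mu_j$.

Every edge $jk$ of $G[A]$ has $z_{jk}\ge\mu_j+\mu_k$. If $\rho\ge1/4$, then summing over ordered pairs adjacent in $G[A]$ and applying (S) to $\mu/\rho$ gives
$$\kappa\rho\ge\sum_{j\in A}\mu_jp_K(j)\ge\sum_{(j,k)}\mu_j(\mu_j+\mu_k)\ge2\rho^2-o(\delta^2)+\frac12\sum_{(j,k)}(\mu_j-\mu_k)^2. \tag{3}$$

Some choice of $i$ and $A$ has $\rho\ge1/2$. So for large $L$ there is no $(1-\delta^2)$-core, and (2) shows that every vertex set $K$ satisfies
$$p(K)-m(K)\ge-\delta^2m(K)-4LY.$$
Now obtain $K$ from $K_0=V$ using $\kappa=1+\delta$, and put $P=p(V)-p(K)$. The last inequality and (2) give
$$\sum_ez_e\ge\delta P/2-\delta^2m(K)-8LY.$$
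By (1), $P<2\delta m(K)$. Hence $K$ is nonempty, so it is a $(1+\delta)$-core. Scaling so that $D_K=1$, we obtain
$$P<\delta|K|. \tag{4}$$

*Step 2: the structure of the core.* In this step we work inside $K$. Call $i$ *full* if $m_K(i)=1-o(1)$. Call $A\subseteq K$ a *cluster* if $|A|\to\infty$ and, uniformly for $j\in A$:

- $j$ is adjacent in $G$ to almost all of $K$;
- for almost all $k\in A$, the pair $jk$ is an edge of $G$ with $z_{jk}\ge(1-o(1))/|A|$.

Since $p_K(j)<(1+\delta)m_K(j)\le1+\delta$, each vertex of a cluster is full and sends positive weight $o(1)$ outside the cluster. Consequently, *two clusters with a common vertex are almost equal*, meaning $|A\triangle A'|=o(|A|)$.

Let $i$ be full. By (3), both its out-neighbourhood and its in-neighbourhood have $\rho=1/2+o(1)$, and in both the last sum in (3) is $o(1)$. Write
$$(\mu_j-\mu_k)^2=\mu_j\mu_k\left(\frac{\mu_j}{\mu_k}+\frac{\mu_k}{\mu_j}-2\right).$$
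Together with (S), this shows that $\mu_j/\mu_k=1+o(1)$ outside a set of pairs of $\mu\times\mu$-measure $o(1)$.

Fix a typical $k$ and put $\theta=\mu_k<1/L$. We obtain a set of $(1+o(1))/(2\theta)$ vertices $j$ with $\mu_j=(1+o(1))\theta$. Every edge in this set has weight at least $(2-o(1))\theta$. By (S), deleting an $o(1)$ proportion of the set leaves a cluster.

Thus every full vertex $i$ has clusters $B_i\subseteq N_G^+(i)$ and $C_i\subseteq N_G^-(i)$ with
$$z_{ij}=-\frac{1+o(1)}{2|B_i|}\quad(j\in B_i),\qquad z_{ij}=-\frac{1+o(1)}{2|C_i|}\quad(j\in C_i). \tag{5}$$
In particular, clusters exist.

Suppose $i$ lies in a cluster $A$, and fix $j\in B_i$. For all but $o(|K|)$ vertices $k\in N_T^+(i)\cap K$, the triple $ijk$ is a transitive triple of $G$. For these $k$,
$$z_{ik}^++z_{jk}^+\ge\frac{1-o(1)}{2|B_i|}.$$
Each of $i,j$ has total positive weight at most $1+\delta$, and positive weight $o(1)$ outside its own cluster. Therefore
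$$|N_T^+(i)\cap K|\le4|B_i|+o(|K|),\qquad |(N_T^+(i)\cap K)\setminus(A\cup B_i)|=o(|K|). \tag{6}$$
The same holds for in-neighbours and $C_i$. Hence
$$A\cup B_i\cup C_i\text{ contains almost all of }K. \tag{7}$$

By (7), we may choose a cluster $A$ with $|A|\ge(1/3-o(1))|K|$. In any tournament, at most $2d+1$ vertices have out-degree at most $d$, and likewise for in-degree. So some $i\in A$ has both degrees at least $|A|/5$ in $T[A]$. By (6), the clusters $B=B_i$ and $C=C_i$ have size $\Omega(|K|)$.

The clusters $A,B,C$ are pairwise disjoint. Indeed, $B\cap C=\emptyset$ by definition, and neither is almost equal to $A$, because $i$ has positive edges to almost all of $A$.

Let $v$ lie in one of $A,B,C$. By (7), each of the other two clusters meets $B_v\cup C_v$. So these two clusters are almost equal to $B_v$ and $C_v$, in some order. Comparing (5) from the two ends of a typical edge shows that $A,B,C$ all have size $(1/3+o(1))|K|$.

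Let $\alpha$ be the proportion of vertices of $A$ that dominate almost all of $B$, and let $\alpha'$ be the proportion of vertices of $B$ that dominate almost all of $A$. The other vertices of each set are dominated by almost all of the opposite set. Thus $\alpha\alpha'=o(1)$ and $(1-\alpha)(1-\alpha')=o(1)$, so almost all arcs between $A$ and $B$ have the same direction.

The same holds for the other two pairs. The three directions are cyclic, because every vertex of $A\cup B\cup C$ has both an out-cluster and an in-cluster. We conclude that $K$ has a partition with $(1/3-o(1))|K|^2$ forward arcs. By (5), almost all of these are edges of $G$ with $z\le-1/|K|$.

*Step 3: the contradiction.* Since $T$ is not $\eta$-extremal, $|V\setminus K|=\Omega(N)$. Greedily choose at least $|K|/4$ vertex-disjoint triangles in $G[K]$ all of whose edges have $z\le-1/|K|$.

By (S), for almost all pairs consisting of a vertex $w\notin K$ and one of these triangles, $w$ is adjacent in $G$ to the whole triangle. Then $w$ has two out-neighbours or two in-neighbours in the triangle, so it sends positive weight at least $1/|K|$ to it. Hence $P\ge(1/4-o(1))|V\setminus K|=\Omega(N)$, contradicting (4). ∎

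**Lemma 6.** *Fix $\eta>0$ and $s$. Let $T$ be a tournament on $N$ vertices that is not $\eta$-extremal, with $N$ large.*

1. *If $X$ contains each vertex independently with probability $q\ge N^{-0.1}$, then wvhp $T[X]$ is not $(\eta/2)$-extremal.*
2. *If $M$ is $K_{s,s}$-free, then $T-E(M)$ has a fractional packing of transitive triples with all weights at most $N^{-0.1}$ and all deficits at most $N^{0.2}$.*

**Proof.** For fixed $u_1,u_2,u_3$, the number of forward arcs inside $X$ has mean at most $(1/3-\eta)q^2N^2$, and one vertex changes it by at most $N$. Part 1 follows from the bounded differences inequality, the concentration of $|X|$, and a union bound.

For part 2, take $q=N^{-0.1}$. If $T[X]$ is not $(\eta/2)$-extremal, let $\psi_X$ be the packing on $X$ given by Lemma 5. Otherwise let $\psi_X=0$. Then $\psi=q^{-2}\,\mathbb E\psi_X$ is a fractional packing with weights at most $q$. Its deficits are at most $q^{-2}(Cq+N^{-\omega(1)})\le N^{0.2}$. ∎

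## 4. A cover-down lemma

From now on, fix $c=10^{-6}$ and an integer $\ell$ with $(1-c)^\ell<c/5$.

Let $G$ be a graph on an $N$-set $V$, together with:

- a family of *allowed* triangles of $G$;
- a set of *disposable* edges;
- for each vertex, a partition of its neighbourhood into at most two nonempty *cells*.

The link $\operatorname{Lk}(v)$ is the graph of pairs $ww'$ such that $vww'$ is allowed. A cell is *large* if it has at least $N^{0.4}$ vertices, and *small* otherwise. We call $G$ *admissible* if the following hold.

**(A1)** For every $d\ge N^{0.4}$, the set $X_d$ of vertices having a cell of size at most $d$ satisfies $|X_d|\le5d$.

**(A2)** For every large cell $S$ of a vertex $v$, the graph $\operatorname{Lk}(v)[S]$ has minimum degree at least $0.6|S|$, and at least half of the edges from $v$ to $S$ are disposable.

**(A3)** There is a fractional packing $\psi$ of allowed triangles with weights at most $N^{-0.1}$ and deficits at most $N^{0.2}$.

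An edge is *minor* if one of its ends lies in a small cell of the other. By (A1), there are at most $10N^{0.8}$ minor edges. Put $\varepsilon=N^{-c}$. A vertex $v$ is *mixed* if it has two cells and $\operatorname{Lk}(v)$ has at least $\varepsilon N^2$ edges between them. Both cells of a mixed vertex are large.

**Lemma 7.** *Let $G$ be admissible. Let $U\subseteq V$ and $Q\subseteq\binom V2$ contain each vertex and each pair independently with probability $\varepsilon$. Whp, uniformly in $G$, there is a packing of allowed triangles with the following properties.*

1. *Every covered edge of $G[U]$ lies in $Q$.*
2. *Every uncovered edge outside $G[U]$ is minor or belongs to a set of "lost" edges. Lost edges are disposable and join $V\setminus U$ to $U$.*
3. *Each $v\notin U$ has at most one lost edge into each of its cells, and at most one in total if it is mixed.*

The proof uses the following standard fact.

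**(M)** *Let $F$ be a graph of even order $m\le N$ and minimum degree at least $0.55m$. Keep its edges independently with probability $p$, where $pm\ge N^c/2$. Then wvhp the kept edges contain a perfect matching.*

To prove (M), use a random bisection to fix a bipartite subgraph with sides of size $h=m/2$ and minimum degree at least $0.52h$. If the kept subgraph has no perfect matching, Hall's theorem gives a set of $k\le\lceil h/2\rceil$ vertices on one side whose kept neighbours lie in a set of size $k-1$. This has probability at most $\sum_{k\ge1}N^{2k}e^{-0.02phk}=N^{-\omega(1)}$.

**Proof of Lemma 7.** We use additional randomness, and show that the whole construction succeeds whp. Put $\sigma=\varepsilon^4$ and $\gamma=\varepsilon^{20}$. Let $\mathcal D$ be the set of numbers $2^jN^{0.4}\le2N$, where $j\ge0$ is an integer.

*Step 1: a reserve.* Include each edge between $U$ and $V\setminus U$ in a graph $R$, independently with probability $\sigma$. For $v\notin U$ and a large cell $S$ of $v$, let $R(v,S)$ be the set of $R$-neighbours of $v$ in $S$.

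For a non-minor edge $e=vv'$ with both ends outside $U$, let $C_e$ be the set of $w\in U$ such that $vv'w$ is allowed and $vw,v'w\in R$. Let $d_e$ be the larger of the sizes of the cell of $v$ containing $v'$ and the cell of $v'$ containing $v$.

By (A1), (A2), and the Chernoff and bounded differences inequalities, wvhp all of the following hold.

- **(a)** $|R(v,S)|=(1+o(1))\varepsilon\sigma|S|$. Each $w\in S$ has at least $0.59|R(v,S)|$ neighbours in $R(v,S)$ in the graph $\operatorname{Lk}(v)$. At least a third of the edges from $v$ to $R(v,S)$ are disposable.
- **(b)** If $v\notin U$ is mixed, with cells $S,S'$, then $\operatorname{Lk}(v)$ has density at least $\varepsilon$ between $R(v,S)$ and $R(v,S')$.
- **(c)** $|C_e|\ge\varepsilon\sigma^2d_e/2$.
- **(d)** For $d\in\mathcal D$, any two vertices of $U$ have at most $10\sigma^2d$ common $R$-neighbours in $X_d$.

*Step 2: an approximate packing.* Let $H=G-E(G[U])-E(R)$. Define $\alpha_0,\alpha_1=1+o(1)$ by
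$$\alpha_1(1-\varepsilon)(1-\sigma)=1,\qquad \alpha_0(1-\varepsilon)+\alpha_1\varepsilon(1-\sigma)^2=1 .$$
Put $\Delta_0=N^{0.1}/2$. Independently select each allowed triangle $t$ of $H$ with probability $\Delta_0\alpha_{|t\cap U|}\psi(t)$. The selected triangles form a 3-uniform hypergraph $\mathcal H$ on $E(H)$ with codegrees at most 1.

Condition on $e\in E(H)$ and on which ends of $e$ lie in $U$. Over the remaining choices of $U$, $R$ and the selection, the degree of $e$ in $\mathcal H$ is a sum of independent indicators, one for each third vertex. By the choice of $\alpha_0$ and $\alpha_1$, its mean is $\Delta_0\partial\psi(e)$. So wvhp all degrees are $\Delta_0\partial\psi(e)\pm\Delta_0^{2/3}$.

Apply Theorem 4 with $\Delta=\Delta_0+\Delta_0^{2/3}$. For each vertex $v$, and each set $S$ that is a large cell of $v$ or a set $X_d$ with $d\in\mathcal D$, let $F$ be the set of $H$-edges from $v$ to $S$. Use the weight function $\omega(t)=|E(t)\cap F|\le2$. If $|F|\ge N^{0.3}$, then (A3) gives
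$$\omega(E(\mathcal H))\ge(1-O(N^{-1/30}))\Delta|F|.$$
Since $\Delta^{-1/900}=o(\gamma)$ and $N^{0.3}\le\gamma N^{0.4}$, we obtain a packing in $H$ whose uncovered graph $H'$ satisfies, for every $v$,
$$\deg_{H'}(v,S)\le\gamma|S|\ \text{ for large cells }S\text{ of }v,\qquad \deg_{H'}(v,X_d)\le5\gamma d\ \text{ for }d\in\mathcal D. \tag{8}$$

*Step 3: edges with both ends outside $U$.* Let $E'$ be the set of non-minor edges of $H'$ with both ends outside $U$. By (c) and (8), every vertex $v$ satisfies
$$\sum_{e\in E',\,e\ni v}\frac1{|C_e|}\le\frac{4\gamma}{\varepsilon\sigma^2}=4\varepsilon^{11}. \tag{9}$$
Process the edges $e\in E'$ in increasing order of $|C_e|$. Cover $e$ by a triangle whose third vertex is chosen uniformly from those vertices of $C_e$ whose two edges to $e$ are unused. By (9), at most $8\varepsilon^{11}|C_e|$ earlier edges meet $e$. Each blocks at most one choice, so at least $|C_e|/2$ choices remain.

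Given the past, an edge $e\ni v$ chooses a vertex of $R(v,S)$ with probability at most $2|R(v,S)|/|C_e|$. By (9), stochastic domination and Chernoff's bound, wvhp at most $\varepsilon^{10}|R(v,S)|$ edges from $v$ to $R(v,S)$ are used.

Let $W(v,S)$ be the set of $w\in S\cap U$ for which $vw$ is still uncovered. Using (8), we obtain
$$|W(v,S)\triangle R(v,S)|\le\varepsilon^9|R(v,S)|. \tag{10}$$

*Step 4: edges to $U$.* So far no edge inside $U$ has been used, and $Q$ has not been examined. Suppose $v\notin U$ and $ww'\in\operatorname{Lk}(v)$, where $w\in W(v,S)$ and $w'\in W(v,S')$ for large cells $S,S'$ of $v$, possibly equal. Put
$$p(v,ww')=\frac{\varepsilon^{-6}}{\max(|S|,|S'|)}.$$
In all other cases put $p(v,ww')=0$.

By (d) and (8), $w$ and $w'$ have at most $11\sigma^2d$ common neighbours in $X_d$ in the graph $R\cup H'$, for each $d\in\mathcal D$. Group the vertices $v$ according to the least $d\in\mathcal D$ with $d\ge\max(|S|,|S'|)$. This gives
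$$\sum_vp(v,ww')\le22\,\varepsilon^{-6}\sigma^2|\mathcal D|\le\varepsilon .$$
Now expose $Q$. Independently assign each pair $ww'\in Q$ to at most one vertex, choosing $v$ with probability $p(v,ww')/\varepsilon$. For a fixed $v$, pairs are then assigned to $v$ independently, with probabilities $p(v,ww')$.

By (a) and (10), the link of $v$ on $W=W(v,S)$ has minimum degree at least $0.58|W|$. Also $|W|\varepsilon^{-6}/|S|=(1+o(1))N^c$. By (M), wvhp the pairs assigned to $v$ contain a perfect matching of $W$ if $|W|$ is even, and a perfect matching of $W-w$ for every $w\in W$ if $|W|$ is odd.

If $v$ is mixed, then by (b) and (10), the expected number of pairs assigned to $v$ between its two sets $W(v,S)$ is $\Omega(\varepsilon^6N)$. So wvhp there is such a pair.

If $v$ is mixed and both sets have odd size, use one such pair and perfectly match the rest of each set. Otherwise, remove from each odd set one vertex $w$ with $vw$ disposable, declare $vw$ lost, and perfectly match the rest. Such a vertex $w$ exists by (a) and (10).

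Join each matched pair to $v$. The resulting triangles are edge-disjoint, because each pair is assigned to at most one vertex. Properties 1–3 follow. ∎

## 5. Proof of Theorem 3

Let $M_0$ be a perfect matching if $n$ is even, and empty otherwise. Then $G_0=T-E(M_0)$ has all degrees even. Allow all transitive triples, make all edges disposable, and take the nonempty in- and out-neighbourhoods as cells.

Put $U_0=V(T)$. For $0\le i<\ell$, write $N_i=|U_i|$, and sample $U_{i+1}\subseteq U_i$ and $Q_i\subseteq\binom{U_i}2$ with probability $N_i^{-c}$. Whp $N_i=(1+o(1))n^{(1-c)^i}$ for all $i\le\ell$. By Lemma 6(1), whp $T[U_i]$ is not $2^{-i}\eta$-extremal.

Let $M_i$ be the restriction of $M_0\cup Q_0\cup\dots\cup Q_{i-1}$ to $U_i$. Given the sets $U_j$, the graphs $Q_j$ are independent binomial random graphs with edge probabilities $n^{-\Omega(1)}$. A first-moment calculation and Chernoff's bound show that whp:

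- $M_i$ is $K_{s,s}$-free, for an absolute constant $s$;
- every vertex has at most $0.01\max(|S|,N_i^{0.4})$ neighbours in $M_i$ within each in- or out-neighbourhood $S$ of $T[U_i]$.

Under these conditions, every graph $G_i$ with $T[U_i]-E(M_i)\subseteq G_i\subseteq T[U_i]$ is admissible. Condition (A2) is immediate, and (A3) is Lemma 6(2). For (A1), a cell of size at most $d$, where $d\ge N_i^{0.4}$, comes from an in- or out-degree of at most $1.02d$ in $T[U_i]$. At most $2(2.04d+1)\le5d$ vertices have such a degree.

Apply Lemma 7 successively, each time conditioning on the earlier rounds. Let $G_{i+1}$ be the uncovered part of $G_i[U_{i+1}]$. Whp all $\ell$ rounds succeed. The rounds $i\ge1$ and the final graph $G_\ell$ leave $O(N_1)+N_\ell^2=o(n)$ edges uncovered.

It remains to consider round 0. A mixed vertex outside $U_1$ that meets no minor edge has uncovered degree at most 1 in $G_0$. This degree is even, so it is 0. Only $O(n^{0.8})$ vertices meet minor edges.

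Let $k$ be the number of vertices that are not mixed. By convexity of the out-degree count $\sum_v\binom{d^+(v)}2$, they span at least $k(k-1)(k-3)/8$ transitive triples of $T$. At most $n^2$ of these use $M_0$. Each of the others gives a link edge between the two cells of its middle vertex. Hence $k^3=O(n^{3-c})$, and $k=o(n)$.

So round 0 also leaves $o(n)$ edges, and $\lambda(T)\le|M_0|+o(n)$. For even $n$, parity gives $\lambda(T)\ge n/2$. ∎

## 6. Nearly complete graphs with three parts

Suppose the vertex set is partitioned into three parts. A pair is *inner* if it lies in one part, and *cross* otherwise. For a graph $G$, put
$$\Phi(G)=\#\{\text{cross edges}\}-2\,\#\{\text{inner edges}\},$$
and extend $\Phi$ linearly to functions on pairs.

A triple is *proper* if it meets exactly two parts. Removing a proper triangle preserves $\Phi$. An $N$-vertex graph is *$\xi$-balanced* if its parts have size $(1/3\pm\xi)N$ and its complement has maximum degree at most $\xi N$.

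In this section the allowed triangles are the proper triangles, the disposable edges are the cross edges, and each neighbourhood is a single cell.

**Lemma 8.** *There is $\xi_1>0$ such that, for large $N$, every $\xi_1$-balanced $N$-vertex graph $G$ with $0\le\Phi(G)\le N^{1.1}$ is admissible.*

**Proof.** Every edge lies in $(2/3+O(\xi_1))N$ proper triangles, and (A1) and (A2) follow easily. Greedily delete $\Phi(G)$ cross edges, at most $N^{0.2}$ at each vertex. This gives a $2\xi_1$-balanced graph $G'$ with $\Phi(G')=0$. It suffices to decompose $G'$ fractionally into proper triangles with weights $O(1/N)$.

First, on any vertex set with at least three vertices in each part, the edge-indicator vectors of the proper triples span $\ker\Phi$. Indeed, suppose $z$ sums to zero on every proper triple. For distinct $u,u',u''$ in one part and $w$ outside it,
$$2z_{uw}=z_{u'u''}-z_{uu'}-z_{uu''}.$$
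The right side does not depend on $w$. So $z$ is constant on cross pairs, and is therefore a multiple of the coefficient vector of $\Phi$.

Next, we claim that every function $f$ on pairs with $\Phi(f)=0$ equals $\partial g$ for a function $g$ on proper triples satisfying
$$\|g\|_\infty\le C_0\|f\|_\infty/N, \tag{11}$$
where $C_0$ is absolute. Choose a uniformly random set $X$ with three vertices in each part, and independently a uniformly random cross pair $e'$. Put $f_X(e)=f(e)/\Pr(e\subseteq X)$ for $e\subseteq X$, and $f_X(e)=0$ otherwise.

The function $h=f_X-\Phi(f_X)\mathbf 1_{e'}$ lies in $\ker\Phi$ and has expectation $f$. By the spanning statement, $h$ is a combination of proper triples within $X\cup e'$, with coefficients $O(N^2\|f\|_\infty)$. A fixed triple lies in $X\cup e'$ with probability $O(N^{-3})$. Taking expectations proves (11).

Now suppose $f$ is supported on $G'$, and let $g'$ be the restriction of $g$ to triangles of $G'$. Then $f-\partial g'$ is supported on $G'$ and lies in $\ker\Phi$. Each edge of $G'$ lies in at most $4\xi_1N$ omitted triples. So for small $\xi_1$,
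$$\|f-\partial g'\|_\infty\le4C_0\xi_1\|f\|_\infty\le\|f\|_\infty/2.$$
Iterating and summing, we express $f$ using only proper triangles of $G'$, with coefficients at most $2C_0\|f\|_\infty/N$ in absolute value.

Finally, let $\psi_0$ give weight $3/(2N)$ to each proper triangle of $G'$. The function $f=\mathbf 1_{G'}-\partial\psi_0$ lies in $\ker\Phi$ and has $\|f\|_\infty=O(\xi_1)$. Adding its expression to $\psi_0$ gives a fractional decomposition with weights in $[1/N,2/N]$. ∎

**Lemma 9.** *There is $\xi>0$ such that, for large $N$, every $\xi$-balanced $N$-vertex graph $G$ with $0.8N\le\Phi(G)\le2N$ has a packing of proper triangles that covers all inner edges. This packing leaves exactly $\Phi(G)$ edges uncovered.*

**Proof.** We apply Lemma 7 in $\ell$ rounds, producing graphs $G_i$ on $N_i=(1+o(1))N^{(1-c)^i}$ vertices. There are no minor edges, and each removed vertex loses at most one edge, which is a cross edge.

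By Chernoff's bound for $U$ and $Q$, each round can be performed so that the balance parameter at most doubles. The other deletions below increase it by $O(\xi)$. We choose $\xi$ small enough that all the graphs are $\xi_1$-balanced. Lemma 8 then gives admissibility.

*The first round.* Discard a maximal matching of cross edges among the odd-degree vertices. Suppose it has $m$ edges and leaves $r$ odd-degree vertices. These $r$ vertices span no cross edge, so $r\le0.4N$. Since $2m+r\le N$, we have $m+r\le0.7N$.

Apply Lemma 7. By parity, only the $r$ odd-degree vertices can lose an edge. So the uncovered graph $G_1$ on $U$ satisfies $0.1N\le\Phi(G_1)\le2N$.

*A reserve.* Choose a random set $Z\subseteq V(G_1)$ of size $\lfloor N^{c/2}\rfloor$. Reserve each cross edge of $G_1$ meeting $Z$ independently with probability $\xi$. By Chernoff's bound, we may assume that the reserve has maximum degree at most $2\xi N_1$, and that each inner edge of $G_1$ lies in at least $\xi^2|Z|/3$ proper triangles whose other two edges are reserved.

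Delete the reserve from $G_1$. It has at most $|Z|N_1=o(N)$ edges, so $N_1\le\Phi(G_1)\le2N$ afterwards.

*The later rounds.* For $1\le i<\ell$, suppose
$$N_i\le\Phi(G_i)\le2N_{i-1}\le N_i^{1.1}.$$
Discard cross edges, at most $N_i^{0.2}$ at each vertex, until $\Phi=N_i$. Apply Lemma 7. At most $N_i-N_{i+1}$ edges are lost, so $N_{i+1}\le\Phi(G_{i+1})\le N_i$, and we can continue.

*The last edges.* All discarded and lost edges are cross edges. The graph $G_\ell$ has at most $N^{2c/5}=o(|Z|)$ edges, so its inner edges can be covered greedily using the reserve.

Now only cross edges are uncovered. Since proper triangles preserve $\Phi$, there are exactly $\Phi(G)$ of them. ∎

## 7. Tournaments close to a cyclic blow-up

Put
$$r(n)=\binom n2-3\left\lceil\frac{n(n-3)}6\right\rceil\in\{n-1,n\}.$$
The inequality in Theorem 1 is equivalent to $\lambda(T)\le r(n)$.

**Lemma 10.** *There is $\eta>0$ such that, for large $n$, every $\eta$-extremal tournament $T$ on $n$ vertices has a vertex set $X$ with $|X|\le n/100$ and*
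$$\lambda(T)\le\max\{r(n),\ 0.9n+\lambda(T[X])\}.$$
*Unless $T$ is a balanced cyclic blow-up, $r(n)$ can be replaced by $r(n)-3$.*

**Proof.** Let $\beta>0$ be sufficiently small, and put $\eta=\beta^4$. All implicit constants in this proof are absolute.

Choose a partition $V_1,V_2,V_3$ that maximizes the number of forward arcs. This number is at least $(1/3-\beta^4)n^2$. Hence $|V_i|=(1/3\pm2\beta^2)n$, and there are at most $\beta^4n^2$ backward arcs.

Let $X$ be the set of vertices incident with fewer than $(2/3-\beta)n$ forward arcs. Put $x=|X|$ and $V'=V(T)\setminus X$. Each vertex of $X$ meets at least $\beta n/2$ backward arcs, so $x\le4\beta^3n$. Each vertex of $V'$ meets at most $2\beta n$ backward arcs.

*Step 1: the exceptional vertices.* For each $v\in X$ in turn, we find a matching of unused edges in $V'$ such that:

- each of its edges forms a transitive triple with $v$;
- it covers all but at most two vertices of $V'$;
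- it has at least $(1/3+\beta-O(\beta^2))n$ cross edges.

Throughout, the previously used edges in $V'$ form a graph of maximum degree less than $x$.

Let $A_i$ and $B_i$ be the sets of out-neighbours and in-neighbours of $v$ in $V_i\cap V'$. Form a graph $\Gamma$ on these six classes, with edges $A_iA_j$ and $B_iB_j$ for $i\ne j$, and edges $B_iA_{i+1}$. Every forward arc between adjacent classes forms a transitive triple with $v$.

Assign nonnegative weights to the edges of $\Gamma$ so that the total at each class is at most its size. By duality and the half-integrality of fractional vertex covers, the largest possible total weight is
$$\min_I\ \tfrac12\big(|V'|+\|N_\Gamma(I)\|-\|I\|\big).$$
Here $I$ ranges over independent sets of $\Gamma$, and $\|\cdot\|$ denotes the total size of a set of classes.

If $|I|\le1$, the expression is at least $(1/2-O(\beta^2))n$, because the neighbourhood of each class contains an entire set $V_j\cap V'$. Otherwise $I$ is $\{A_i,B_i\}$ or $\{A_{i+1},B_{i-1}\}$, and the expression equals $|V'|-\|I\|$. In both cases $\|I\|\le(2/3-\beta)n$. In the second case this holds because moving $v$ to $V_i$ cannot increase the number of forward arcs. So the largest total weight is at least $(1/3+\beta)n-x$.

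Round the nine weights down. For each edge of $\Gamma$, choose a subset of that size in each of its two classes, with all chosen subsets disjoint. Between each such pair of subsets, take a maximal matching of unused forward arcs. If $k$ vertices remain on each side, then $k^2\le\beta^4n^2+kx$, so $k=O(\beta^2n)$. This gives a matching with the required number of cross edges.

We complete the matching while deleting only $O(x)$ of these edges. Let $A=\bigcup_iA_i$ and $B=\bigcup_iB_i$. At most one of these sets has fewer than $10x$ vertices. If one does, greedily match all its vertices to distinct partners in the other set, and delete the conflicting old matching edges. This is possible because every vertex of $V'$ meets at least $n/4$ unused forward arcs that form transitive triples with $v$.

Next, delete $O(x)$ further old matching edges so that each of $A,B$ of size at least $10x$ has at least $4x$ unmatched vertices. By Dirac's theorem, the unused edges among the unmatched vertices of each such set contain a matching that misses at most one vertex. Every edge inside $A$ or inside $B$ forms a transitive triple with $v$. This completes the required matching.

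Add the resulting triples, for all $v\in X$, to our packing, together with an optimal packing of $T[X]$. The number $\Lambda$ of uncovered edges meeting $X$ satisfies
$$\Lambda\le2x+\lambda(T[X])\le2x+x^2/2\le\beta nx. \tag{12}$$

Each matching has at most $n/2$ edges, so its $\Phi$-value is at least $(3\beta-O(\beta^2))n$. The edges from a vertex of $X$ to $V'$ have $\Phi$-value $O(\beta^2n)$ in absolute value, and $\Phi(T[X])\ge-x^2$. Thus deleting $X$ and all the matchings decreases $\Phi$ by at least $2\beta nx$.

*Step 2: backward arcs.* Let $b$ be the number of unused backward arcs in $V'$. Cover each such arc $u\to w$ by a transitive triple, using unused forward arcs $u\to y\to w$ with $y\in V'$ in the third part. Use each vertex in the role of $y$ at most $\beta n$ times.

This can be done greedily. Only $O(\beta^3n)$ vertices reach the limit, and each vertex meets only $O(\beta n)$ used or backward edges. Each of these triples decreases $\Phi$ by 3.

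The remaining graph $G$ on $V'$ is $O(\beta)$-balanced and has no backward arcs. By (12),
$$-O(\beta n^2)\le\Phi(G)\le\Phi(T)-\beta nx-3b-\Lambda. \tag{13}$$
Also $\Phi(T)=\binom n2-3\sum_i\binom{|V_i|}2\le r(n)$.

*Step 3: adjusting $\Phi$.* While $\Phi(G)<0.8n$, remove a transitive triple inside $V_1\cap V'$ from $G$ and add it to the packing. Each removal increases $\Phi$ by 6, so there are $O(\beta n^2)$ removals.

Use each vertex at most $\sqrt\beta\,n$ times. Only $O(\sqrt\beta\,n)$ vertices reach this limit. The other vertices of $V_1\cap V'$ span a nearly complete graph, which contains a $K_4$ and hence a transitive triple. So the process can always continue.

The final graph $G$ is $O(\sqrt\beta)$-balanced and has $0.8n\le\Phi(G)\le n$. All its proper triangles are transitive, because all its cross edges are forward. By Lemma 9, we can extend the packing so that exactly $\Phi(G)+\Lambda$ arcs of $T$ are uncovered. Either Step 3 removed nothing, or $\Phi(G)\le0.8n+6$. So (12) and (13) give
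$$\lambda(T)\le\max\{\Phi(T)-\beta nx-3b,\ \ 0.8n+6+2x+\lambda(T[X])\}.$$

The second term is at most $0.9n+\lambda(T[X])$. The first is at most $r(n)$. It is at most $r(n)-3$ unless $x=b=0$ and the part sizes differ by at most one. In that case $T$ is a balanced cyclic blow-up. ∎

**Proof of Theorem 1.** Take $\eta$ from Lemma 10. Choose $n_1$ so that, for $n\ge n_1$, Lemma 10 applies and Theorem 3 gives $\lambda(T)\le0.6n$ whenever $T$ is not $\eta$-extremal.

By induction on $n$, every tournament satisfies $\lambda(T)\le n+n_1^2$. This is trivial for $n<n_1$. For $n\ge n_1$ it follows from Theorem 3 or Lemma 10, since the induction hypothesis gives
$$0.9n+\lambda(T[X])\le0.91n+n_1^2 .$$

For sufficiently large $n$, we have $0.91n+n_1^2\le r(n)-3$. Theorem 3 and Lemma 10 therefore give $\lambda(T)\le r(n)$, with strict inequality unless $T$ is a balanced cyclic blow-up. For balanced cyclic blow-ups, the reverse inequality was shown in the introduction. ∎
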